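\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{\bf Parallel Basis Crashing\\ and Exact Sample Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the parallel complexity of moving from a feasible point of a linear
program to a vertex. We solve this problem in deterministic NC for every
$\{0,1\}$-polytope given by a list of inequalities with small integer
coefficients. For an arbitrary rational system of $m$ equations in
nonnegative variables, we find in NC a solution that is basic up to a
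quasi-polynomially small error, and an exact solution with at most
$(1+\eps)m$ nonzero entries.

As applications, we obtain NC approximation schemes for integer programs over
perfect and ideal matrices, and an NC construction of small sample spaces
that satisfy given constraints with no error.
\end{abstract}

\section{Introduction}

This article concerns the algorithmic form of Carath\'eodory's theorem.

\vskip.2cm\noindent{\bf Basis Crashing}. We are given a rational $m\times n$
matrix $A$, a rational point $x$ of the polyhedron
$$P\ :=\ \{y\in\R^n\ :\ Ay=b,\ y\geq 0\},$$
and $c\in\Q^n$ such that $c^*:=\min\{c\cdot y:y\in P\}$ is finite.
Find a vertex $v$ of $P$ with $c\cdot v\leq c\cdot x$.

\vskip.2cm
This step turns the output of a continuous method into a combinatorial
object. Sequentially it is easy \cite{Meg,BM}: move along a kernel vector
until a coordinate vanishes, and repeat. However, each move may remove only
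one coordinate. Linear programming is P-complete \cite{DLR}, so it does not
help to optimize a generic objective.

Algorithms of polylogarithmic depth are known for special polytopes.
Goldberg, Plotkin, Shmoys and Tardos \cite{GPST} and Cohen \cite{Coh} round
bipartite matchings and flows, and Anari and Vazirani \cite{AV} reach a vertex
of the perfect matching polytope of a planar graph. All of them move along
many cycles of a graph at once. For general constraints, the closest work we
know is that of Karger and Koller \cite{KK}. They parallelize the sample space
construction of Koller and Megiddo \cite{KM}, which rests on basis crashing,
but they satisfy the constraints only approximately. We know of no earlier NC
algorithm that rounds in a general integral polytope, or that solves a general
system exactly with $O(m)$ nonzero entries.

All algorithms below are deterministic and have polynomial work. By
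$\tilde O(s)$ we mean $s$ times a polynomial in the logarithm of the input
length, where $s$ is a positive integer given in unary.

\begin{theorem}\label{Vertex}
There is an algorithm that, given $A,b,c,x$ and $s$ such that every nonzero
coordinate $u_j$ of every vertex $u$ of $P$ satisfies $u_j\geq 2^{-s}x_j$,
finds in depth $\tilde O(s)$ a vertex $v$ of $P$ with
$\supp(v)\subseteq\supp(x)$ and
$$c\cdot v-c^*\ \leq\ (1+2^{-s})(c\cdot x-c^*).$$
\end{theorem}

In particular, an optimal point yields an optimal vertex. Adding slack
variables gives the following corollary, which settles the parallel rounding
problem for explicit $\{0,1\}$-polytopes with small coefficients. Nothing is
assumed about the reason for their integrality.

\begin{corollary}\label{ZeroOne}
For every fixed $a$, there is an NC algorithm for the following task. The
input is a $\{0,1\}$-polytope in $\R^n$, given by a list of integer
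inequalities with entries at most $2^{\log^a n}$ in absolute value, a point $x$
in it, and $c\in\Q^n$. The output is a vertex $v$ of the minimal face containing
$x$, with $c\cdot v-c^*\leq(1+2^{-\log^a n})(c\cdot x-c^*)$.
\end{corollary}

Theorem \ref{Vertex} follows from a statement that holds for arbitrary data.

\begin{theorem}\label{Approximate}
There is an algorithm that, given any $A,b,c,x$ and $s$, finds in depth
$\tilde O(s)$ a point $y\in P$ with $c\cdot y\leq c\cdot x$, and a set
$B\subseteq\supp(x)$ indexing linearly independent columns of $A$, such that
$y_j\leq 2^{-s}x_j$ for all $j\notin B$.
\end{theorem}

For arbitrary data the small coordinates cannot simply be erased, since the
correction could make other coordinates negative. With more work we obtain
exact zeros, at the price of a slightly larger support.

\begin{theorem}\label{Sparse}
There is an algorithm that, given any $A,b,c,x$ and rational $0<\eps\leq1$,
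finds in depth $\tilde O(\eps^{-O(1)})$ a point $y\in P$ with
$c\cdot y\leq c\cdot x$, $\supp(y)\subseteq\supp(x)$ and
$|\supp(y)|\leq(1+\eps)m$.
\end{theorem}

The bounds in the last two theorems involve no condition number. They do fall
short of an exact vertex for arbitrary data, and we do not determine whether
that can be found in NC.

\vskip.3cm\noindent{\bf Sample Spaces.}
Theorem \ref{Sparse} removes the error from the construction of \cite{KK}.
The precise statement is in \S5.

\begin{corollary}\label{Spaces}
A sample space of polynomial size, on which each of a given list of read-once
branching programs has exactly its true acceptance probability, is computable
in NC.
\end{corollary}

Our main tool is a deterministic walk whose steps are shaped by an approximate
John ellipsoid. Such ellipsoids have been used for optimization \cite{LS} and
for sampling \cite{CDWY}, and we compute them by the iteration of Cohen,
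Cousins, Lee and Yang \cite{CCLY}. Walking in a subspace and freezing nearly
tight constraints is familiar from the partial coloring algorithm of Lovett
and Meka \cite{LM}. We measure progress by a determinant. By the Binet--Cauchy
identity it is a sum over bases with no cancellation, so it can become large
only if many independent coordinates become small.

In \S2 we collect the tools. In \S3 we analyze the walk and prove Theorems
\ref{Approximate} and \ref{Vertex}. In \S4 we produce exact zeros and prove
Theorem \ref{Sparse}. The applications are in \S5.

\section{Preliminaries and Preparation}

\subsection{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius
norm, $x\circ y$ for the entrywise product, $x_J$ for the restriction of $x$
to $J$, and $\one$ for the all-ones vector. The logarithm $\log$ is binary.
Work and depth refer to uniform Boolean circuits. Ranks, kernel bases,
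inverses and solutions of rational linear systems are computable in NC
\cite{BGH,Mul}. Pairwise independent events, whose probabilities are inverse
polynomial powers of two, are realized by explicit sample spaces of polynomial
size, and we search such spaces in parallel.

We also use the following known theorem, which builds on Nisan's generator
\cite{Nis}; see \cite{KK,MRS,Siv}. Given polynomially many read-once branching
programs of polynomial width that read the same bits in the same order, one
can compute in NC a list of strings on which every acceptance probability is
correct up to any prescribed inverse polynomial additive error. We need only
this consequence.

\begin{proposition}\label{Fool}
Given a list of nonzero vectors $v\in\Q^n$ and an integer $W$ in unary, one can
compute in NC a list $\Omega$ of vectors in $\{\pm1\}^n$ such that, for every
listed $v$ and every interval $I$,
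$$\Pr_{\sigma\in\Omega}[v\cdot\sigma\in I]\ \leq\
\Pr_{\sigma\in\{\pm1\}^n}\bigl[{\rm dist}(v\cdot\sigma,I)\leq\|v\|/W\bigr]+1/W.$$
\end{proposition}

\begin{proof}
Round the entries of $v$ to the nearest multiples of a power of two lying
between $\|v\|/(2nW)$ and $\|v\|/(nW)$. This changes $v\cdot\sigma$ by at most
$\|v\|/(2W)$. The partial sums of the rounded form take polynomially many
values. So there are polynomially many interval tests, and each is a read-once
branching program of polynomial width.
\end{proof}

\subsection{Preparation}

We first recall the usual sequential move, which we call a {\em pivot}.

\begin{lemma}\label{Pivot}
Given $y\in P$ and a nonzero $p$ with $Ap=0$ and $\supp(p)\subseteq\supp(y)$,
one can find in NC a point $y+tp\in P$, of no larger cost, that vanishes at
some index in $\supp(p)$.
\end{lemma}

\begin{proof}
Choose the sign of $p$ so that $c\cdot p\leq0$. If $p\geq0$, then $c\cdot p=0$
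because $c^*$ is finite, and we replace $p$ by $-p$. Take the largest
feasible $t$.
\end{proof}

The next lemma keeps the numbers short when an exact procedure is iterated.

\begin{lemma}\label{Short}
If $P$ is bounded, then from any rational $y\in P$ one can compute in NC a
point of $P$ whose support lies in $\supp(y)$ and whose binary length is
polynomial in that of $(A,b)$.
\end{lemma}

\begin{proof}
By Cramer's rule there is an integer $\Gamma\geq2$ of polynomial length such
that $P\subseteq[0,\Gamma]^n$ and the following holds for every set $Z$. If
$\|y_Z\|_\infty\leq1/\Gamma$, then the system $Ay'=b$, $y'_Z=0$ has a solution
with $\|y'-y\|_\infty\leq\Gamma\|y_Z\|_\infty$. Indeed, the distance from $b$
to the span of the columns outside $Z$ is then smaller than any nonzero value
it can take, so it is zero. The correction is found by solving a nonsingular
subsystem.

One of the intervals $(\Gamma^{-2i-2},\Gamma^{-2i}]$, $0\leq i\leq n$, contains
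no coordinate of $y$. Take $Z:=\{j:y_j\leq\Gamma^{-2i-2}\}$. Then
$y'_j\geq\Gamma^{-2n}/2$ for $j\notin Z$. We can therefore round the free
variables of the system to polynomially many bits, and solve for the others,
without losing nonnegativity.
\end{proof}

Now let $a_1,\dots,a_n$ span $\R^k$. For $w\geq0$ put
$M(w):=\sum_jw_ja_ja_j^T$, and when this matrix is invertible put
$\tau_j(w):=a_j^TM(w)^{-1}a_j$. The Binet--Cauchy identity gives
\begin{equation}\label{BC}
\det M(w)\ =\ \sum_{|B|=k}\det\!^2(a_j:j\in B)\prod_{j\in B}w_j .
\end{equation}
Draw $B$ with probability proportional to its summand. Differentiating
\eqref{BC} shows that $\Pr[j\in B]=w_j\tau_j(w)$. Thus these numbers lie in
$[0,1]$ and sum to $k$. Jensen's inequality gives, for every $\lambda>0$,
\begin{equation}\label{Jensen}
\ln\det M(\lambda\circ w)\ \geq\ \ln\det M(w)+\sum_jw_j\tau_j(w)\ln\lambda_j .
\end{equation}
Let $\Sigma:=\{w\geq0:\sum_jw_j=k\}$, and set
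$$\beta:=10\lceil\log 2n\rceil,\qquad \delta:=\frac1{40000\beta^2},\qquad
R:=\frac{4\lceil\log 4n\rceil}{\delta}.$$
The next lemma is the algorithm of \cite{CCLY}, with rounding and an arbitrary
starting point.

\begin{lemma}\label{Weights}
Given rational $a_j$ and $w^0\in\Sigma$ with all $w^0_j\geq1/(2n)$, one can
compute in NC a vector $w\in\Sigma$ with $w\geq w^0/(2R)$ and
$\tau_j(w)\leq1+\delta$ for all $j$. It satisfies
$\ln\det M(w')\leq\ln\det M(w)+\delta k$ for all $w'\in\Sigma$.
\end{lemma}

\begin{proof}
Let $w_j^{t+1}$ be the least multiple of $\delta/(4n)$ exceeding
$w_j^t\tau_j(w^t)$. The entries of $w^{t+1}$ are at most $2$, and their sum lies
in $[k,k+\delta/4]$. Let $\bar w$ be the average of $w^0,\dots,w^{R-1}$. For
$a_j\neq0$, the function $1/\tau_j(w)=\min\{z^TM(w)z:a_j\cdot z=1\}$ is concave
in $w$. By the arithmetic--geometric mean inequality,
$$\tau_j(\bar w)\ \leq\ \prod_{t<R}\tau_j(w^t)^{1/R}\ \leq\
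(w^R_j/w^0_j)^{1/R}\ \leq\ (4n)^{1/R}\ \leq\ e^{\delta/4}.$$
Scale $\bar w$ into $\Sigma$ to obtain $w$. This multiplies each $\tau_j$ by at
most $1+\delta/4$. Finally,
$\tr(M(w)^{-1}M(w'))=\sum_jw'_j\tau_j(w)\leq(1+\delta)k$, so
$\det(M(w)^{-1}M(w'))\leq(1+\delta)^k$.
\end{proof}

\section{Approaching a Vertex}

In this section we show how to make many independent coordinates small at
once. Part 2 of the following lemma is needed only in \S4. For a positive
integer $s$ put $T:=2s/\delta$ and $\Lambda:=4T\sqrt R$.

\begin{lemma}\label{Walk}
There is an algorithm that, given a basis of a subspace $L\subseteq\Q^n$ of
dimension $k\geq1$, a positive $x\in\Q^n$, a nonempty set $J$ of indices, and
$s$, finds in depth $\tilde O(s)$ a positive $y\in x+L$ with the following
properties.
\begin{enumerate}
\item There are at least $\delta k/2$ indices $j$ with $y_j\leq2^{-s}x_j$ whose
coordinate functions are linearly independent on $L$.
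\item Suppose that $|J|\leq4k$, and that the coordinates in $J$ are at most $4$
at all nonnegative points of $x+L$. If an index $l$ satisfies
$|p_l|\leq\theta\|p_J\|$ for all $p\in L$, then
$|y_l-x_l|\leq\theta\Lambda+1/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be an integer $n\times k$ matrix with column space $L$ and rows $v_j$.
For positive $y$ define
$$\Phi(y)\ :=\ \max_{w\in\Sigma}\ \ln\det\sum_j\frac{w_j}{y_j^2}\,v_jv_j^T .$$
Starting at $y:=x$, we take $T$ steps, each of which increases $\Phi$ by at
least $2\delta k$.

\smallskip\noindent{\em The direction.}
Apply Lemma \ref{Weights} to $a_j:=v_j/y_j$, where $w^0_j:=k/(2n)$ for
$j\notin J$ and $w^0_j:=k/(2n)+k/(2|J|)$ for $j\in J$. Write $M:=M(w)$ and
$\tau_j:=\tau_j(w)$. Choose rationals $r_i$ with $w_i/4\leq r_i^2\leq w_i$, and
let $g_j\in\Q^n$ have entries $g_{ji}:=r_i\,a_j^TM^{-1}a_i$. Then
$\tau_j/4\leq\|g_j\|^2\leq\tau_j$.

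Apply Proposition \ref{Fool} to the nonzero $g_j$ with $W:=1000n$. Call
$\sigma\in\Omega$ {\em admissible} if $|g_j\cdot\sigma|\leq\beta\|g_j\|$ for
all $j$. By Hoeffding's inequality, at most $1/50$ of $\Omega$ is not
admissible. For uniform signs, the fourth moment of $g_j\cdot\sigma$ is at most
$3\|g_j\|^4$, so the Paley--Zygmund inequality gives
$|g_j\cdot\sigma|>\|g_j\|/2$ with probability at least $3/16$ when $g_j\neq0$.
Hence, for each $j$, at least $1/8$ of $\Omega$ is admissible and has
$|g_j\cdot\sigma|\geq\|g_j\|/3$. By averaging, some admissible $\sigma$ satisfies
$$\sum_jw_j\tau_j(g_j\cdot\sigma)^2\ \geq\ \frac1{288}\sum_jw_j\tau_j^2\ \geq\
\frac k{288}.$$
The last step is the Cauchy--Schwarz inequality, as
$\sum w_j=\sum w_j\tau_j=k$. We find such a $\sigma$ by trying all of $\Omega$.
Put
$$z:=\pm\frac1{4\beta}M^{-1}\sum_i\sigma_ir_ia_i,\qquad
h_j:=a_j\cdot z=\pm\frac{g_j\cdot\sigma}{4\beta},$$
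with the sign chosen so that $\sum_jw_j\tau_jh_j\leq0$. Then
$|h_j|\leq\sqrt{\tau_j}/4<0.4$ and $y+Vz=y\circ(\one+h)$.

\smallskip\noindent{\em The step.}
For $|t|\leq1/2$ we have $-2\ln(1+t)\geq-2t+t^2/2$. Therefore
\begin{equation}\label{Gain}
-2\sum_jw_j\tau_j\ln(1+h_j)\ \geq\ \frac12\sum_jw_j\tau_jh_j^2\ \geq\
\frac k{9216\beta^2}\ \geq\ 4\delta k .
\end{equation}
Round $z$ to a dyadic vector, so finely that each $h_j$ changes by at most
$\delta/10$ and each entry of $Vz$ by at most $1/(100T)$. Now $|h_j|\leq1/2$,
and the left side of \eqref{Gain} is at least $3\delta k$. Let $y':=y+Vz$. By
\eqref{Jensen} with $\lambda_j:=(1+h_j)^{-2}$, and by Lemma \ref{Weights},
$$\Phi(y')\ \geq\ \ln\det M+3\delta k\ \geq\ \Phi(y)+2\delta k .$$
A step changes each coordinate by a factor of at most $2$. So the precision
needed for $z$ is $O(T)$ bits, plus $\log(1/\min_jx_j)$, plus a polynomial in
the length of $V$. All numbers thus have polynomial length.

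\smallskip\noindent{\em Part 1.}
Let $y$ be the final point, so that $\Phi(y)\geq\Phi(x)+2\delta kT$. Take the
weights attaining $\Phi(y)$, and compare the expansions \eqref{BC} at $x$ and
at $y$ term by term. This yields a set $B$ of $k$ independent rows of $V$ with
$$\sum_{j\in B}\ln(x_j/y_j)\ \geq\ \delta kT .$$
Every summand is at most $T$. The summands below $\delta T/2=s$ contribute at
most $\delta kT/2$. So at least $\delta k/2$ summands are at least $s$.

\smallskip\noindent{\em Part 2.}
In every step, $w_j\geq1/(16R)$ and $y_j\leq4$ for $j\in J$. So for any
$\zeta\in\R^k$ and $p:=V\zeta$,
$$\zeta^TM\zeta\ \geq\ \frac{\|p_J\|^2}{256R},\qquad\mbox{whence}\qquad
y_l^2\tau_l\ =\ \max_{\zeta\neq0}\frac{p_l^2}{\zeta^TM\zeta}\ \leq\ 256R\theta^2 .$$
Before rounding, the step moves $y_l$ by at most
$y_l\sqrt{\tau_l}/4\leq4\theta\sqrt R$. Summing over the $T$ steps and adding
the rounding errors gives the bound.
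\end{proof}

We can now prove our first two theorems.

\vskip.2cm\noindent{\bf Theorem \ref{Approximate}\ }
There is an algorithm that, given any $A,b,c,x$ and $s$, finds in depth
$\tilde O(s)$ a point $y\in P$ with $c\cdot y\leq c\cdot x$, and a set
$B\subseteq\supp(x)$ indexing linearly independent columns of $A$, such that
$y_j\leq 2^{-s}x_j$ for all $j\notin B$.

\begin{proof}
Delete the columns outside $\supp(x)$. Let $A'$ be $A$ with the two extra rows
$c$ and $(1/x_1,\dots,1/x_n)$. Every $y\geq0$ with $A'y=A'x$ lies in $P$, has
the same cost as $x$, and satisfies $y\leq nx$. Start with $y:=x$ and
$Z:=\emptyset$, and repeat the following while
$L:=\{p:A'p=0,\ p_Z=0\}$ is nonzero.
\begin{enumerate}
\item Replace $y$ by the output of Lemma \ref{Walk}, applied to $L$, $y$,
$J:=\{1,\dots,n\}$ and $s+\lceil\log n\rceil$.
\item Add to $Z$ all indices $j$ with $y_j\leq2^{-s}x_j$.
\end{enumerate}
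All indices provided by Part 1 of the lemma enter $Z$. So each round multiplies
$\dim L$ by at most $1-\delta/2$, and there are $O(\delta^{-1}\log 2n)$ rounds.
The basis of $L$ depends only on $A'$ and $Z$, all increments are dyadic, and
no coordinate falls below $2^{-\tilde O(s)}\min_jx_j$. Thus the lengths remain
polynomial throughout.

At the end, the columns of $A'$ outside $Z$ are independent. So the columns of
$A$ outside $Z$ have a kernel of dimension at most two. After at most two
pivots (Lemma \ref{Pivot}) along vectors supported in $\supp(y)\setminus Z$,
the set $B:=\supp(y)\setminus Z$ is independent. The pivots do not change $y_Z$.
\end{proof}

\noindent{\bf Theorem \ref{Vertex}\ }
There is an algorithm that, given $A,b,c,x$ and $s$ such that every nonzero
coordinate $u_j$ of every vertex $u$ of $P$ satisfies $u_j\geq 2^{-s}x_j$,
finds in depth $\tilde O(s)$ a vertex $v$ of $P$ with
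$\supp(v)\subseteq\supp(x)$ and $c\cdot v-c^*\leq(1+2^{-s})(c\cdot x-c^*)$.

\begin{proof}
Obtain $y$ and $B$ from Theorem \ref{Approximate} with parameter
$2s+1+\lceil\log n\rceil$. Write $y=\sum_u\lambda_uu+p$ as a convex combination
of vertices plus a recession vector. Then $p\geq0$ and $c\cdot p\geq0$, and all
vertices with $\lambda_u>0$ are supported in $\supp(x)$. By hypothesis, those
that are not supported in $B$ have total weight at most
$$\sum_{j\in\supp(x)\setminus B}\frac{y_j}{2^{-s}x_j}\ \leq\ 2^{-s-1}.$$
The system $Av=b$ has at most one solution supported in $B$. So this solution
exists, is a vertex, and has $\lambda_v\geq1-2^{-s-1}$. We compute it by linear
algebra. The cost bound follows from
$c\cdot x-c^*\geq c\cdot y-c^*\geq\lambda_v(c\cdot v-c^*)$.
\end{proof}

\section{Exact Zeros}

In this section the data are arbitrary. The difficulty is that two coordinates
may be almost, but not exactly, proportional on $P$. We must then know which
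of them vanishes first, and the answer must survive all the other simultaneous
moves.

Our first lemma provides many directions $e_i$, each with a designated
coordinate $f_i$ that changes fastest along it. Property 3 compares the lead of
$f_i$ over a rival $f$, however small, with the effect of all the directions on
the difference between the two.

\begin{lemma}\label{Directions}
Let $L\subseteq\Q^n$ have dimension at least $2n/D$, let $\rho\leq1/4$, and put
$C:=D^2/\rho^2$, where $D$ and $1/\rho$ are positive integers given in unary.
One can compute in NC a positive $z\in\one+L$, a set $G$ of at least $n/(2D)$
indices, and for each $i\in G$ a vector $e_i$ with $z\circ e_i\in L$, an index
set $S_i$, and $f_i\in S_i$, such that:
\begin{enumerate}
\item $e_{if_i}=1=\|e_i\|_\infty$, and $|e_{if}|\leq3\rho$ for $f\notin S_i$;
\item $|S_i|\leq C$, each $f$ lies in at most $C$ of the sets $S_i$, and
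$\sum_{i\in G}e_{if}^2\leq9D^2$;
\item there is a number $H$, polynomial in $C$ and $\log 2n$, such that for all
$i\in G$ and $f\in S_i$,
$$\sum_{j\in G}\bigl(e_{jf_i}-\sign(e_{if})\,e_{jf}\bigr)^2\ \leq\
H\,(1-|e_{if}|)^2 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $L$, with columns $\pi_i$. Its trace
is at least $2n/D$, so $G_0:=\{i:\Pi_{ii}\geq1/D\}$ has at least $n/D$ elements.
For $i\in G_0$ put $d_i:=\pi_i/\Pi_{ii}\in L$. Then
\begin{equation}\label{Frame}
d_{ii}=1,\qquad\|d_i\|^2\leq D,\qquad
\sum_{i\in G_0}(v\cdot d_i)^2\leq D^2\|v\|^2\quad\mbox{for all }v\in\R^n .
\end{equation}
Let $S_i:=\{f:|d_{if}|>\rho\}$. The two counting bounds in Property 2 follow
from \eqref{Frame}.

\smallskip\noindent{\em Perturbation.}
Put $q:=10^4C^4+1000\lceil\log 2n\rceil$ and $\mu:=\rho/(3q)$. We find
$z\in(\one+L)\cap[\frac12,\frac32]^n$ and $G\subseteq G_0$ with
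$|G|\geq|G_0|/2$ such that
\begin{align}
|z_f-z_g|&\ \leq\ \tfrac12\|\pi_f-\pi_g\| &&\mbox{for all }f,g,\label{Close}\\
\bigl|\,|d_{ig}|z_f-|d_{if}|z_g\bigr|&\ \geq\ \mu\|\pi_f-\pi_g\|
&&\mbox{for all }i\in G\mbox{ and }f,g\in S_i.\label{Margin}
\end{align}
Take $z:=\one+\Pi\xi$, where each entry of $\xi$ is the average of $q$ signs.
Fix $i,f,g$, and write $a:=|d_{ig}|$, $a':=|d_{if}|$ and
$\omega:=a\pi_f-a'\pi_g$. The left side of \eqref{Margin} is
$|a-a'+\omega\cdot\xi|$. Draw the $nq$ signs from the list of Proposition
\ref{Fool}, with $W:=100qn^3$, for the linear forms $v\cdot\xi$, where $v$
ranges over the nonzero vectors among all $\pi_f$, $\pi_f-\pi_g$ and $\omega$.

There are at most $3n^3$ such $v$. By Hoeffding's inequality, all of them
satisfy $|v\cdot\xi|\leq\|v\|/2$, except with probability at most
$6n^3(e^{-q/32}+1/W)<1/2$. For uniform signs and $\omega\neq0$, the variable
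$\omega\cdot\xi$ has standard deviation $\|\omega\|/\sqrt q$. By the
Berry--Esseen theorem, its distribution function is within $1/\sqrt q$ of the
Gaussian one. So it lies in any given interval of length $4\|\omega\|/q$ with
probability at most $4/\sqrt q$. Hence, on our list, the event
$|a-a'+\omega\cdot\xi|<\|\omega\|/q$ has probability at most $5/\sqrt q$.

Let $G$ be the set of $i$ for which this event occurs for no $f,g\in S_i$. Each
$i\in G_0$ is missing from $G$ with probability at most
$5C^2/\sqrt q\leq1/20$. So some member of the list has $|G|\geq|G_0|/2$ and
$|v\cdot\xi|\leq\|v\|/2$ for all $v$, and we select it. This gives the range of
$z$ and \eqref{Close}. It also gives \eqref{Margin} whenever
$\|\omega\|\geq\frac\rho3\|\pi_f-\pi_g\|$. Otherwise, the identity
$\omega=a(\pi_f-\pi_g)+(a-a')\pi_g$ and $a>\rho$ give
$|a-a'|\geq\frac{2\rho}3\|\pi_f-\pi_g\|$, and \eqref{Margin} follows from
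$|\omega\cdot\xi|\leq\|\omega\|/2$.

\smallskip\noindent{\em Normalization.}
For $i\in G$, let $f_i$ maximize $|d_{if}|/z_f$, and put
$\nu_i:=d_{if_i}/z_{f_i}$ and $e_{if}:=d_{if}/(\nu_iz_f)$. By \eqref{Frame},
$2/3\leq|\nu_i|\leq2\sqrt D$. So $|d_{if_i}|\geq1/3$, which gives $f_i\in S_i$,
and $|e_{if}|\leq3|d_{if}|$. This proves Properties 1 and 2.

For Property 3, let $g:=f_i$, $\varsigma:=\sign(e_{if})$,
$\ell:=\|\pi_f-\pi_g\|$ and $v:=\pi_g/z_g-\varsigma\pi_f/z_f$. If
$\varsigma=1$, then by \eqref{Close},
$$z_fz_g\|v\|\ =\ \|z_f(\pi_g-\pi_f)+(z_f-z_g)\pi_f\|\ \leq\ 2\ell .$$
If $\varsigma=-1$, then $\ell\sqrt D\geq|d_{ig}-d_{if}|\geq1/3$ and
$z_fz_g\|v\|\leq3$. In both cases $z_fz_g\|v\|\leq9\sqrt D\,\ell$. On the other
hand, \eqref{Margin} gives $z_fz_g(1-|e_{if}|)\geq\mu\ell/(2\sqrt D)$. Hence
$\|v\|\leq18D(1-|e_{if}|)/\mu$. Since
$e_{jg}-\varsigma e_{jf}=v\cdot d_j/\nu_j$, Property 3 follows from
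\eqref{Frame}, with $H:=729D^4/\mu^2$.
\end{proof}

To turn small coordinates into zeros we need a linear system that is not too
badly conditioned. It comes from the following weak, but parallel, form of
restricted invertibility (compare \cite{BT}). We write ${\rm Id}$ for the
identity matrix, and ${\rm Id}_Z$ for the diagonal indicator matrix of $Z$.

\begin{lemma}\label{Select}
Given a rational $r\times r$ matrix $E$, one can find in NC a set $Z$ of at
most $20000\|E\|_F^2$ indices such that the rows of ${\rm Id}+E$ outside $Z$
form a matrix with a right inverse of norm at most $(2r)^{\log r+2}$.
\end{lemma}

\begin{proof}
We maintain a positive semidefinite matrix $Y$ that has at most $\kappa$
eigenvalues below $\lambda$. This holds initially for
$Y:=({\rm Id}+E)({\rm Id}+E)^T$, $\lambda:=1/4$ and
$\kappa:=\min(r,\lfloor4\|E\|_F^2\rfloor)$.

Suppose that $\kappa\geq1$. The matrix $K:=({\rm Id}+\frac r\lambda Y)^{-1}$ has
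trace at most $\kappa+1\leq2\kappa$. Let $p_j$ be the least power of two that is
at least $\min(1,\max(1/r,200K_{jj}))$. Put each $j$ into a set $Z'$ with
probability $p_j$, pairwise independently. Let $U$ be diagonal, with entry
$1/p_j$ for $j\in Z'$ and $0$ otherwise, and let
$F:=K^{1/2}({\rm Id}-U)K^{1/2}$. Then
$${\mathbb E}|Z'|\leq802\kappa,\qquad
{\mathbb E}\|F\|_F^2=\sum_jK_{jj}^2(1/p_j-1)\leq\kappa/100 .$$
The number $\|F\|_F^2=\tr((K-KU)^2)$ is rational. By Markov's inequality we can
find an outcome with $|Z'|\leq2406\kappa$ and $\|F\|_F^2\leq3\kappa/100$.

Let $y$ lie in the span of the eigenvectors of $Y+{\rm Id}_{Z'}$ with
eigenvalues below $\lambda/(2r)$, and put $y':=K^{-1/2}y$. Then
$\|y'\|^2=\|y\|^2+\frac r\lambda y^TYy\leq2\|y\|^2$ and
$y^TUy\leq r\,y^T{\rm Id}_{Z'}y\leq\|y\|^2/2$. So $y'^TFy'\geq\|y'\|^2/4$, and
the span has dimension at most $16\|F\|_F^2<\kappa/2$. We may therefore replace
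$(Y,\lambda,\kappa)$ by $(Y+{\rm Id}_{Z'},\lambda/(2r),\lfloor\kappa/2\rfloor)$.

After at most $\log r+1$ rounds, $\kappa=0$. The union $Z$ of the sets $Z'$ has
the stated size. The principal submatrix of $Y$ outside $Z$ has never changed,
and its eigenvalues are at least the final $\lambda$. This submatrix is the
Gram matrix of the remaining rows, so they have a right inverse of norm at most
$\lambda^{-1/2}\leq(2r)^{\log r+2}$.
\end{proof}

We now combine these two lemmas with the walk.

\begin{lemma}\label{Zeros}
There is an NC algorithm that, given a positive $x\in P$ and $0<\eps\leq1$ with
$\dim\ker A\geq\eps n$, finds a point of $P$ with at least
$(\eps/\log 4n)^{O(1)}\,n$ zero coordinates.
\end{lemma}

\begin{proof}
We may assume that $\eps\geq1/n$. Let $L:=\{p:A(x\circ p)=0\}$ and
$D:=\lceil2/\eps\rceil$. Let $s$ be a sufficiently large constant multiple of
$\lceil\log 2n\rceil^2$. Let $\delta$ and $\Lambda$ be as in Lemma \ref{Walk}
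for $6n$ coordinates, and put $\theta:=1/\lceil10\Lambda\rceil$. Apply Lemma
\ref{Directions} with $\rho:=\theta^2/(10^5D^2)$. Then $1/\theta$, $C$ and $H$
are polynomial in $D$ and $s$. There are three steps.

\smallskip\noindent{\em 1. Choosing directions that barely interact.}
Given $I\subseteq G$, we define linear forms in $t\in\R^I$. For every index
$f$, let
$$\alpha_f(t)\ :=\ \sum_{j\in I:\ f\notin S_j}e_{jf}\,t_j .$$
For $i\in I$ and $f\in S_i$, let
$$\gamma_{if}(t)\ :=\ \sum_{j\in I\setminus\{i\}}
\frac{e_{jf_i}-\sign(e_{if})e_{jf}}{1-|e_{if}|}\ t_j .$$
If the denominator is zero, then so are all the numerators, by Property 3, and
we set $\gamma_{if}:=0$. Call a form {\em heavy} if its coefficient vector has
norm greater than $\theta$. Let $E$ be the $I\times I$ matrix with zero diagonal
and $E_{ij}:=e_{jf_i}$ for $i\neq j$. Let $X$ be the sum of three quantities:
the number of heavy forms, the number of ordered pairs $i\neq j$ in $I$ with
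$S_i\cap S_j\neq\emptyset$, and $\|E\|_F^2$.

Put each element of $G$ into $I$ with probability $\eta\leq\theta^2/(18D^2)$,
pairwise independently. By Properties 1 and 2, the squared norm of $\alpha_f$
has mean at most $9\eta D^2\leq\theta^2/2$ and variance at most
$81\eta\rho^2D^2$. So $\alpha_f$ is heavy with probability at most
$324\eta\rho^2D^2/\theta^4$. By Property 3 and Markov's inequality, the
probability that $i\in I$ and $\gamma_{if}$ is heavy is at most
$\eta^2H/\theta^2$. Using Property 2 for the remaining terms, we get
$${\mathbb E}X\ \leq\ 324\,\eta n\rho^2D^2/\theta^4+
\eta^2n\,(CH/\theta^2+C^2+9D^2).$$
Since $|G|\geq n/(2D)$, the first term is at most $10^{-7}\eta|G|$. So there is
a power of two $\eta$, inverse polynomial in $D$ and $s$, for which
${\mathbb E}X\leq10^{-6}\eta|G|$. We select an outcome with
$|I|-10^5X\geq0.9\,\eta|G|$. Let $r$ be its size, so that $r\geq0.9\,\eta|G|$
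and $X\leq10^{-5}r$.

Delete from $I$ the at most $X$ indices whose set $S_i$ meets another one. This
increases neither the norms of the forms nor $\|E\|_F$. The sets $S_i$, $i\in I$,
are now disjoint. Let $Z\subseteq I$ be given by Lemma \ref{Select} for $E$. Let
$L'$ be the space of all $t\in\Q^I$ with $t_Z=0$ at which all heavy forms
vanish. Its dimension satisfies $k\geq r-20002X\geq r/2$.

\smallskip\noindent{\em 2. Walking.}
Put $u(t):=({\rm Id}+E)t$. Since the $S_i$ are disjoint,
\begin{equation}\label{U}
u_i(t)\ =\ t_i+\alpha_{f_i}(t).
\end{equation}
Consider the affine space of all vectors with coordinates
$$2\pm t_i,\qquad1\pm u_i(t),\qquad1+\alpha_f(t),\qquad1+\gamma_{if}(t),
\qquad\qquad t\in L'.$$
It has dimension $k$ and at most $6n$ coordinates, and we pad it to exactly $6n$
with coordinates equal to $1$. Apply Lemma \ref{Walk}, starting at $t=0$, where
$J$ consists of the $2|I|\leq4k$ coordinates $2\pm t_i$. We obtain $t\in L'$
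with $|u_i(t)|<1$ for all $i$.

On $L'$, each form $\alpha_f$ or $\gamma_{if}$ is bounded by $\theta\|t\|$. So by
Part 2 of the lemma, all these forms are at most $1/8$ in absolute value at our
point. By \eqref{U}, $|t_i|\leq9/8$ for all $i$, and $|u_i(t)|\leq1/8$ for
$i\in Z$. Hence the small coordinates in Part 1 are among the $1\pm u_i(t)$ with
$i\notin Z$. Thus there is a set $I^*\subseteq I\setminus Z$ of at least
$\delta k/2$ indices with $|u_i(t)|\geq1-2^{-s}$.

\smallskip\noindent{\em 3. Making the zeros exact.}
Add to $t$ the shortest vector that changes $u_i$ to $\sign(u_i)$ for
$i\in I^*$, and keeps $u_i$ fixed for the other $i\notin Z$. By Lemma
\ref{Select}, its norm is at most $2^{-s}\sqrt n\,(2n)^{\log n+2}$. All forms
have norm at most $\max(\sqrt n,\sqrt H)$, which is polynomial in $n$ and $s$.
By the choice of $s$, each form and each $t_i$ changes by at most $1/8$. So at
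the new $t$,
$$|\alpha_f|\leq\tfrac14,\qquad|\gamma_{if}|\leq\tfrac14,\qquad
|u_i|\leq1\quad(i\in I),\qquad|u_i|=1\quad(i\in I^*).$$

Let $h:=\sum_{j\in I}t_je_j$, so that $h_{f_i}=u_i$. We claim that
$\|h\|_\infty\leq1$. If $f$ lies in no $S_i$, then $h_f=\alpha_f$. If $f\in S_i$,
put $\Delta:=1-|e_{if}|\in[0,1]$. By the definition of $\gamma_{if}$ and by
\eqref{U},
$$\sign(e_{if})\,h_f\ =\ u_i-\Delta(t_i+\gamma_{if})\ =\
(1-\Delta)u_i+\Delta(\alpha_{f_i}-\gamma_{if}).$$
This is a convex combination of two numbers in $[-1,1]$, which proves the claim.

Both $z-\one$ and $z\circ h$ lie in $L$. So both points
$x\circ z\circ(\one\pm h)$ lie in $P$. The indices $f_i$ are distinct, so one of
the two points has at least $|I^*|/2\geq\delta r/8\geq\delta\eta n/(18D)$ zero
coordinates.
\end{proof}

\noindent{\bf Theorem \ref{Sparse}\ }
There is an algorithm that, given any $A,b,c,x$ and rational $0<\eps\leq1$,
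finds in depth $\tilde O(\eps^{-O(1)})$ a point $y\in P$ with
$c\cdot y\leq c\cdot x$, $\supp(y)\subseteq\supp(x)$ and
$|\supp(y)|\leq(1+\eps)m$.

\begin{proof}
Add the equations $c\cdot y=c\cdot x$ and $\one\cdot y=\one\cdot x$. This gives
a bounded polyhedron with $m+2$ equations. Start with $y:=x$, and write
$n':=|\supp(y)|$. While $n'-(m+2)\geq\eps n'/2$, apply Lemma \ref{Zeros} to the
columns in $\supp(y)$, and then apply Lemma \ref{Short}.

Each round removes an $(\eps/\log 4n)^{O(1)}$ fraction of the support. So there
are at most $(\eps^{-1}\log 4n)^{O(1)}$ rounds, and never more than $n$. By
Lemma \ref{Short}, the inputs to all rounds obey a single polynomial bound on
their length. At the end,
$$n'\ <\ \frac{m+2}{1-\eps/2}\ \leq\ (1+\eps)m+4 .$$
Now perform four pivots in $P$, stopping early if the columns in the support
become independent.
\end{proof}

\section{Applications}

We begin with integer programming. Let $A$ be a $\{0,1\}$-matrix with no zero
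row or column. It is {\em perfect} if all vertices of
$\{x\geq0:Ax\leq\one\}$ are integral, and {\em ideal} if all vertices of
$\{x\geq0:Ax\geq\one\}$ are integral. For example, the clique matrix of a perfect
graph is perfect, and every balanced matrix is both perfect and ideal.

\begin{corollary}
Given a perfect (respectively, ideal) matrix and rational nonnegative weights,
an integer packing (respectively, covering) whose weight is within a factor
$1+\eps$ of optimal is computable in depth $\tilde O(\eps^{-O(1)})$, with work
polynomial in the input length and $1/\eps$.
\end{corollary}

\begin{proof}
Luby and Nisan \cite{LN} compute, within these bounds, a feasible fractional
solution of relative error $\eps/4$ for any packing or covering linear program.
Truncate its entries at $1$ and add slack variables, which are at most $n$. All
vertices are integral, so Theorem \ref{Vertex} applies with
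$s:=\lceil\log 2n\rceil$. It at most doubles the error.
\end{proof}

We turn to sample spaces. Let $X_1,\dots,X_n$ be independent random variables,
each given by a finite list of values and rational probabilities. A {\em test of
width $d$} is a matrix product $\varphi_1(X_1)\cdots\varphi_n(X_n)$, where each
$\varphi_j$ is a table of rational $d\times d$ matrices. The independence
constraints of \cite{KM} prescribe the expectations of tests of width one. The
acceptance probability of a read-once branching program of width $d$ that reads
$X_1,\dots,X_n$ in order is an entry of the expectation of a test of width $d$.
Here is the precise form of the corollary from the introduction.

\vskip.2cm\noindent{\bf Corollary \ref{Spaces}\ }
There is an NC algorithm that, given $X_1,\dots,X_n$ and $m$ tests of width $d$,
computes a rational probability distribution on at most $2(md^2+1)$ tuples,
under which every test has exactly its true expectation.

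\begin{proof}
Arrange $1,\dots,n$ as the leaves of a balanced binary tree. For the interval of
each node, we compute a distribution on at most $2(md^2+1)$ tuples under which
the subproducts of all tests over that interval have their true expectations.

At a leaf, start from the given distribution. At an inner node, start from the
product of the distributions of its two children. This has the right
expectations, since the expectation of a product of independent matrices is the
product of their expectations. The requirements, together with total mass one,
are $md^2+1$ linear equations in the probabilities. Apply Theorem \ref{Sparse}
with $\eps:=1$ and $c:=0$, and then Lemma \ref{Short}. The coefficients and
right-hand sides of the equations are determined by the input tables and the
tuples, so a single polynomial bounds the lengths at all nodes. The tree has
$O(\log n)$ levels, and the distribution at the root is the one required.
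\end{proof}

\end{document}
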